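\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathbb I}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\VBG}{\operatorname{VB}_{\mathrm{gr}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\wgr}{\omega_{\mathrm{gr}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmsans}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
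\newtheorem{ej}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Tannaka Duality for arbitrary group schemes]{Arbitrary group schemes,
graded Tannakian categories, and their duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Tannaka Duality, with representations of finite rank, for all group
schemes over a field. Rittatore, del \'Angel and Ferrer Santos treated the
affine extensions of an abelian variety. We treat the affine extensions
$G\to Q$ of an arbitrary group scheme $Q$: the group $G$ is recovered from its
equivariant vector bundles on $Q$ and their graded morphisms, and the
categories so obtained are characterized by necessary and sufficient
conditions. We also extend Chevalley's structure theorem to group schemes that
need not be quasi-compact. This attaches a canonical $Q$ to each $G$, and gives
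an anti-equivalence defined on the category of all group schemes. The
hom-objects are vector bundles for every affine extension of $Q$ if and only if
$Q^0$ is anti-affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A duality theorem of Tannaka type has two halves. \emph{Reconstruction}
recovers a group from its representations, and \emph{recognition} says which
categories are categories of representations. For affine group schemes over a
field $k$, both halves are due to Saavedra \cite{Sa} and Deligne--Milne
\cite{DM}; the extension to gerbes was completed by Deligne \cite{De}.

\begin{thmsans}[The affine case, {\cite[Prop.~2.8, Thm.~2.11]{DM}}]
An affine group scheme $H$ is the group of tensor automorphisms of the
forgetful functor on the category $\Rep(H)$ of finite dimensional $H$--modules.
If $\mathcal T$ is a rigid abelian $k$--linear tensor category with
$\End(\I)=k$, then every exact faithful $k$--linear tensor functor
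$\omega:\mathcal T\to\operatorname{Vect}_k$ lifts to an equivalence
$\mathcal T\cong\Rep(H)$, where $H=\Aut^\otimes(\omega)$ is an affine group
scheme.
\end{thmsans}

Linear representations cannot go much further, since an abelian variety has
only trivial ones. Rittatore, del \'Angel and Ferrer Santos \cite{RAF} overcame
this for the extensions $1\to H\to G\to A\to 0$ of an abelian variety by an
affine group scheme. Their representations are the $G$--equivariant vector
bundles on $A$, and their morphisms are allowed to cover a translation, called
the \emph{degree}. They reconstruct $G$ from this category
\cite[Thm.~4.6]{RAF}, and give a recognition criterion for categories that come
with a functor to the homogeneous bundles on $A$ and whose hom-objects are
homogeneous bundles \cite[Thm.~5.1]{RAF}. In closely related work, Brion
\cite{Br3} describes all homogeneous bundles by means of the universal affine
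extension of $A$.

By results of Perrin \cite{Pe}, this theory applies to every connected group
scheme. It does not apply to all groups of finite type: if $E$ is an elliptic
curve, then $E\rtimes\{\pm1\}$ is not affine and has no nonzero abelian variety
as a quotient. Nor does it apply to any group scheme that fails to be
quasi-compact. Our purpose is to remove every hypothesis on the group.

We keep the idea of graded morphisms from \cite{RAF}, and replace $A$ by any
group scheme $Q$. Given an affine faithfully flat homomorphism $q:G\to Q$, the
objects of $\Rep(q)$ are the vector bundles on $Q$ that are equivariant for the
\emph{left} action of $G$, and the morphisms cover \emph{right} translations.
This is a $Q$--graded tensor category (Definition \ref{def:graded}), with a
forgetful functor $\wgr$. For such a category $\C$, we write $\C_e$ for its
part of trivial degree.

\begin{thmsans}[Tannaka Duality for arbitrary group schemes]
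Let $k$ be any field and $Q$ any $k$--group scheme.

\noindent\emph{(1) Reconstruction.} If $q:G\to Q$ is an affine extension, then
$G\cong\Aut^\otimes(\wgr)$.

\noindent\emph{(2) Recognition.} A $Q$--graded tensor category $\C$ is
equivalent to some $\Rep(q)$ if and only if $\C_e$ is neutral Tannakian, the
morphisms of trivial degree commute with extension of scalars, cokernels of
$\C_e$ remain cokernels in $\C$, and there are enough monomorphisms and
epimorphisms in each degree (Definition \ref{def:tann}).

\noindent\emph{(3) Duality.} Every $k$--group scheme $G$ is, in a functorial
way, an affine extension of a group scheme $G/G_{\aff}$ with universally closed
neutral component. The resulting functor is an anti-equivalence from the
category of all $k$--group schemes to the category of minimal graded Tannakian
categories with fibre functor whose degree group is of this kind.
\end{thmsans}

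These statements are Theorems \ref{thm:reconstruction}, \ref{thm:recognition},
\ref{thm:chevalley} and \ref{thm:all}. Parts (1) and (2) hold even if $Q$ is
only a group functor, and have a version for gerbes (Theorem
\ref{thm:gerbes}). No functor to vector bundles on $Q$ is assumed in (2): we
prove that an ordinary fibre functor extends uniquely to one. Already for $Q=A$
this removes hypotheses from \cite[Thm.~5.1]{RAF} (Corollary \ref{cor:qc} and
Remark \ref{rem:compare}). Like $A$ in \cite{RAF}, the degree group is a
non-linear ingredient of the category. The choice $G/G_{\aff}$ makes it as
small as possible, up to a profinite subgroup.

The hom-objects of $\Rep(q)$ are linear schemes over $Q$. They are vector
bundles for all $q$ if and only if $Q^0$ is anti-affine (Theorem
\ref{thm:flat}). As a consequence, vector bundles suffice for all quasi-compact
group schemes, where one may take $Q=A\rtimes\Gamma$ with $\Gamma$ finite
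\'etale, and for all group schemes in characteristic zero. In general they do
not suffice (Example \ref{ej:charp}).

It is classical that extensions of $Q$ by $H$ can be described by
$H$--bitorsors, that is, by actions of $Q$ on $BH$ (see \cite{Breen}); actions
of finite group schemes on tensor categories are studied in \cite{BN}. The
difficulty in (2) is that no action is given. The transform of an object by a
point of $Q$ is in general not an object of $\C$, nor a direct summand of one.
We construct it as an ind-object, and prove that it is a vector bundle by
bounding the rank of a single morphism from both sides (Proposition
\ref{prop:twist}). The use of antisymmetrizers to detect ranks is familiar from
\cite[\S7]{De}. Our structure theorem rests on those of Chevalley and Perrin,
and on van Dantzig's argument \cite{vD} for totally disconnected groups.

\section{Extensions of group schemes by affine group schemes}

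\subsection{Preliminaries}

\begin{nota}
The letters $R,R'$ denote commutative $k$--algebras, and $K$ denotes a field
extension of $k$. A \emph{group functor} is a functor from $k$--algebras to
groups; its neutral element is written $e$. An \emph{algebraic group} is a
group scheme of finite type. A group scheme $G$ is \emph{anti-affine} if
$\cO(G)=k$. We say that $G$ is \emph{of proper type} if its neutral component
$G^0$ is universally closed over $k$.
\end{nota}

\begin{defn}
An \emph{affine extension} is a morphism of group functors $q:G\to Q$ such
that, for every $a\in Q(R)$, the fibre $G_a$ is represented by a faithfully
flat $R$--algebra. The kernel $H$ is then an affine group scheme, and $G_a$ is
an $H_R$--torsor. If $Q$ is a scheme, the definition means that $G$ is a scheme
and that $q$ is affine and faithfully flat.
\end{defn}

\begin{rem}\label{rem:known}
We use the following known results.

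\noindent(1) A group scheme $G$ is separated, and $G^0$ is a quasi-compact,
geometrically irreducible, closed normal subgroup. The inclusion $G^0\to G$ is
flat, so a morphism to $G$ with set-theoretic image in $G^0$ factors through
$G^0$ \cite[VI$_{\mathrm A}$, 2.6.5]{SGA3}.

\noindent(2) A quasi-compact group scheme $G$ is a filtered limit of algebraic
groups $G_i$, with $G\to G_i$ affine and faithfully flat. Its quotients by
closed normal subgroups exist, and are affine if $G$ is. A morphism of
quasi-compact group schemes is a faithfully flat morphism followed by a closed
immersion \cite[V.3.1--V.3.3]{Pe}. Hence a faithfully flat morphism of such
groups is faithfully flat on neutral components, the image being closed and
stable under generization.

\noindent(3) An algebraic group $G$ has a smallest normal subgroup with proper
quotient, and this subgroup is affine. It also has a connected anti-affine
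normal subgroup $G_{\ant}$ with affine quotient \cite[Thms.~1 and 2]{Br1}.
\end{rem}

\subsection{Open subgroups and quotients}

\begin{lem}\label{lem:open}
Every group scheme $G$ has a quasi-compact subgroup $G^1$ that is open and
closed.
\end{lem}

\begin{proof}
We claim that a quasi-compact open subset $U\subset G$ that is stable under
multiplication by $G^0$ is closed. We may assume $k$ separably closed, so that
products of connected schemes are connected. If $C$ is a connected component of
$G$, then $(x,y)\mapsto x^{-1}y$ sends $C\times C$ into $G^0$. Thus $U$ is a
union of components, and so is stable under specialization. The inclusion
$U\to G$ is quasi-compact, because $G$ is separated. The claim follows.

Let $W$ be the image of $V\times G^0\to G$, where $V$ is an affine open
neighbourhood of $e$. The projections of a product of $k$--schemes are open
maps, and the multiplication $G\times G^0\to G$ is isomorphic to a projection.
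So $W$ is open, quasi-compact and $G^0$--stable, hence closed. The set of
$(g,w)\in W\times W$ with $gw\notin W$ is open and closed. Its first projection
$B$ is open, quasi-compact and $G^0$--stable, hence closed. Therefore
$S=W\setminus B$ is open, closed and quasi-compact. Since
$S(K)=\{g\in G(K):gW_K\subset W_K\}$ for every $K$, we can take
$G^1=S\cap S^{-1}$.
\end{proof}

\begin{lem}\label{lem:quotient}
Every group scheme $G$ is a disjoint union of quasi-compact open subschemes. If
$H\subset G^0$ is a closed affine subgroup that is normal in $G$, then there is
an affine extension of group schemes $G\to G/H$ with kernel $H$, and
$(G/H)^0=G^0/H$.
\end{lem}

\begin{proof}
Choose $K\supset\bar k$ such that each connected component of $G_{\bar k}$ has
a $K$--point. Then $G_K$ is a disjoint union of cosets $gG^1_K$, with
$g\in G(K)$. Their images $W\subset G$ are the $G^1$--orbits in the underlying
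space of $G$. They are open and quasi-compact, and they form a partition of
$G$. Each $W_K$ is a finite union of cosets.

By Remark \ref{rem:known}(2), there is a closed affine normal subgroup $N$ of
$G^1$ that contains $H$ and has algebraic quotient. The quotient $W_K/N_K$
exists and is quasi-projective, and $W_K/H_K$ exists and is affine over it.
Both carry canonical descent data relative to $K/k$. The first datum is
effective: spreading it out over a finitely generated subalgebra of $K$ and
specializing at a closed point reduces us to a finite extension, where
\cite[VIII, 7.7]{SGA1} applies. The second is then effective by descent of
affine morphisms.

We obtain an $H$--torsor $G\to G/H=\coprod W/H$. The group law descends because
$H$ is normal. The last assertion follows from Remark \ref{rem:known}(2),
applied to the open subgroup $G^1/H$.
\end{proof}

\subsection{The Chevalley decomposition of an arbitrary group scheme}

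\begin{defn}
For a group scheme $G$, let $G_{\aff}$ be the intersection of the kernels of
all morphisms from $G^0$ to proper algebraic groups.
\end{defn}

\begin{thm}\label{thm:chevalley}
Let $G$ be any group scheme. Then $G_{\aff}$ is affine and normal in $G$, and
$G/G_{\aff}$ is a group scheme of proper type. Every morphism from $G$ to a
group scheme of proper type factors uniquely through $G/G_{\aff}$. Every closed
affine subgroup of $G/G_{\aff}$ is profinite.
\end{thm}

\begin{proof}
Put $L=G_{\aff}$. Write $G^0=\lim G_i$ as in Remark \ref{rem:known}(2), and let
$L_i\subset G_i$ be the smallest normal subgroup with proper quotient. A
morphism from $G^0$ to a proper algebraic group factors through some $G_i$, and
then through $G_i/L_i$. The transition maps between the $G_i/L_i$ are affine
and proper, hence finite. So $P=\lim G_i/L_i$ is universally closed, and $L$ is
the kernel of $G^0\to P$. It follows that $G^0/L$ is universally closed.
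Moreover $L$ is affine, being closed in the preimage of any $L_i$.

The algebraic quotients of a universally closed group scheme are proper. Hence
every morphism from $G^0$ to such a group kills $L$. In particular, $L$ is the
smallest closed normal subgroup of $G^0$ with universally closed quotient. By
Galois descent, its formation commutes with passage to the separable closure.

To prove that $L$ is normal in $G$, we may thus assume $k$ separably closed.
Let $R$ be a local $k$--algebra and $g\in G(R)$, and let
$g_1,g_2\in G(R\otimes R)$ be the two pull-backs of $g$. The scheme
$\Spec(R\otimes R)$ is connected, and $g_1^{-1}g_2$ equals $e$ on the diagonal.
So $g_1^{-1}g_2$ is a point of $G^0$, and normalizes $L$. Consequently
$gL_Rg^{-1}$ descends to a closed normal subgroup $L'$ of $G^0$. The groups
$G^0/L'$ and $G^0/L$ become isomorphic over the residue field of $R$, so
$L\subset L'$ by minimality. Doing the same with $g^{-1}$ gives
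$gL_Rg^{-1}=L_R$. Taking for $R$ the local rings of $G$, we see that $L$ is
normal.

Lemma \ref{lem:quotient} now provides $G/L$ and shows that it is of proper
type. The universal property follows from the second paragraph. Finally, a
closed affine subgroup of $G/L$ has universally closed neutral component, so
all its algebraic quotients are finite.
\end{proof}

For quasi-compact groups there is a simpler, though not canonical, quotient.

\begin{prop}\label{prop:qc}
A group scheme is quasi-compact if and only if it is an affine extension of
$A\rtimes\Gamma$, for some abelian variety $A$ and some finite \'etale group
$\Gamma$ acting faithfully on $A$.
\end{prop}

\begin{proof}
Sufficiency is clear. Conversely, by Remark \ref{rem:known}, a quasi-compact
group scheme is an affine extension of a proper algebraic group $Q$. We may
divide $Q$ by finite normal subgroups. By \cite[Prop.~2.9.2]{Br1} we may
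therefore assume $Q$ smooth, so that $Q^0$ is an abelian variety. By
\cite[Thm.~1.1]{Br2}, $Q=Q^0F$ for a finite subgroup $F$. The subgroup
$F\cap Q^0$ is normal in $Q$, and the quotient has the form $A\rtimes\Gamma$
with $\Gamma=Q/Q^0$. It remains to divide by the kernel of the action of
$\Gamma$.
\end{proof}

\section{A representation theory of finite rank for affine extensions}

In Sections 3--5, $Q$ is an arbitrary group functor unless otherwise stated.
Tensor categories are essentially small, $k$--linear and symmetric, and tensor
functors are $k$--linear, symmetric and strong monoidal.

\subsection{Graded tensor categories}

\begin{rem}\label{rem:tann}
We recall some facts from \cite[1.12 and \S3]{De}. A Tannakian category
$\mathcal T$ is the category of vector bundles on the affine gerbe $\cH$ of its
fibre functors, and $\operatorname{Ind}\mathcal T$ is the category of
quasi-coherent sheaves on $\cH$. Every affine gerbe is recovered in this way
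from its vector bundles. The quasi-coherent sheaves on $\cH_R$ are the
$R$--modules in $\operatorname{Ind}\mathcal T$. In the neutral case,
$\mathcal T=\Rep(H)$ and $\cH=BH$, and they are just the $H_R$--modules. We
note two consequences.

\noindent(1) On $\cH_K$, every quasi-coherent sheaf is flat, and those of
finite type are vector bundles of constant rank. Indeed, $\cH_K$ has a
faithfully flat cover by the spectrum of a field.

\noindent(2) Every vector bundle $M$ on $\cH_R$ is a quotient of some $Z_R$ and
a subbundle of some $Y_R$, with $Z,Y\in\mathcal T$. Indeed, $M$ is the filtered
union of its subobjects that lie in $\mathcal T$, and one of these generates it
over $R$. The second assertion follows by duality.
\end{rem}

\begin{defn}\label{def:graded}
A \emph{$Q$--graded tensor category} $\C$ consists of the following data.

\noindent(1) Objects $X,Y,\dots$ and, for each $a\in Q(R)$, $R$--modules
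$\Hom_a(X,Y)$ of \emph{morphisms of degree $a$}, with transitive semilinear
base change maps for $R\to R'$.

\noindent(2) Associative bilinear compositions
$\Hom_b(Y,Z)\times\Hom_a(X,Y)\to\Hom_{ba}(X,Z)$, with identities of degree $e$.

\noindent(3) A tensor structure, with unit $\I$, on the category $\C_e$ of
morphisms of degree $e\in Q(k)$, and bilinear products extending it,
\[
\otimes:\Hom_a(X,Y)\times\Hom_a(X',Y')\to\Hom_a(X\otimes X',Y\otimes Y').
\]
We require that $(f'f)\otimes(g'g)=(f'\otimes g')(f\otimes g)$, and that the
associativity and commutativity constraints be natural for morphisms of a
common degree.

\noindent(4) Elements $u_a\in\Hom_a(\I,\I)$ such that $u_e=\id$,
$u_bu_a=u_{ba}$, and $u_a\otimes f=f$ (under the unit constraints) for all $f$
of degree $a$.

All the data are compatible with base change. The functor
$R\mapsto\coprod_{a\in Q(R)}\Hom_a(X,Y)$, with its degree map to $Q$, is the
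\emph{hom-object} from $X$ to $Y$.

A \emph{graded tensor functor} is a tensor functor $F:\C_e\to\C'_e$, extended
by $R$--linear maps $\Hom_a(X,Y)\to\Hom_a(FX,FY)$ that respect base change,
composition, tensor products and the $u_a$. It is an \emph{equivalence} if it
is essentially surjective on $\C_e$ and these maps are bijective. Isomorphisms
between such functors are tensor isomorphisms of degree $e$ that are natural
for all morphisms.
\end{defn}

A morphism $f$ over $R$ is a \emph{universal monomorphism} if, for every
$R\to R'$ and every morphism $g$ over $R'$ of any degree, $f_{R'}g=0$ implies
$g=0$. \emph{Universal epimorphisms} are defined dually.

\begin{defn}\label{def:tann}
A $Q$--graded tensor category $\C$ is \emph{graded Tannakian} if $\C_e$ is
Tannakian and the following hold for all objects $X,Y$ and all $a\in Q(R)$.
\begin{itemize}
\item[(T1)] The map $\Hom_{\C_e}(X,Y)\otimes R\to\Hom_{e_R}(X,Y)$ is bijective.
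\item[(T2)] The functor $\Hom_a(-,Y)$ takes cokernels of $\C_e$ to kernels.
\item[(T3)] There is a universal monomorphism of degree $a$ with source $X$,
and a universal epimorphism of degree $a$ with target $X$.
\end{itemize}
\end{defn}

We do not assume that the hom-objects are representable, nor that they are
sheaves.

\subsection{The category $\Rep(q)$}

A vector bundle $E$ on $Q$ is a family of finitely generated projective
$R$--modules $E_b$, for $b\in Q(R)$, with transitive base change isomorphisms.

\begin{defn}
(1) The objects of $\VBG(Q)$ are the vector bundles on $Q$. A morphism
$f:E\to E'$ of degree $a\in Q(R)$ is a family of linear maps
\[
f_b:E_{ba}\to E'_b\qquad(R\to R',\ b\in Q(R')),
\]
compatible with base change. If $f'$ has degree $a'$, then
$(f'f)_b=f'_bf_{ba'}$. Tensor products are taken fibrewise, and $(u_a)_b=\id$.

\noindent(2) Let $q:G\to Q$ be an affine extension. A \emph{representation of
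$q$} is a vector bundle $E$ on $Q$ with a linear action $g:E_b\to E_{q(g)b}$ of
$G$. These are the objects of the $Q$--graded tensor category $\Rep(q)$, whose
morphisms are those of $\VBG(Q)$ that commute with $G$. We denote by
$\wgr:\Rep(q)\to\VBG(Q)$ the forgetful functor.
\end{defn}

If $Q$ is an abelian variety, $\Rep(q)$ is the category of \cite[\S3]{RAF},
with the opposite sign convention for degrees. In general the kernel $H$ of $q$
acts trivially on $Q$, so each fibre $E_b$ is an $H_R$--module.

\begin{lem}\label{lem:rep}
Let $q:G\to Q$ be an affine extension with kernel $H$.

\noindent(1) The functor $E\mapsto E_e$ is a tensor equivalence
$\Rep(q)_e\cong\Rep(H)$. For any $a,b\in Q(R)$, the map $f\mapsto f_b$ is a
bijection
\begin{equation}\label{eq:fibre}
\Hom_a(E,E')\cong\Hom_{H_R}(E_{ba},E'_b).
\end{equation}

\noindent(2) The category $\Rep(q)$ is graded Tannakian.

\noindent(3) If $Q$ is a scheme, each hom-object is $\Spec\Sym\mathcal M$ for a
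finitely presented $\cO_Q$--module $\mathcal M$.
\end{lem}

\begin{proof}
(1) This is faithfully flat descent. The representation attached to an
$H$--module $V$ has fibres $G_b\times^HV$. Given an $H_R$--linear map $f_b$, we
must put $f_{q(g)b}=gf_bg^{-1}$. This depends only on $q(g)$, and each point of
$Q$ has the form $q(g)b$ after a faithfully flat extension.

(2) Condition (T1) is flat base change for $H$--invariants. Taking $b=a^{-1}$
in \eqref{eq:fibre} gives $\Hom_a(E,E')=\Hom_H(E_e,E'_{a^{-1}})$, whence (T2).
By Remark \ref{rem:tann}(2), there are an embedding $E_a\to Y_R$ of
$H_R$--modules that is split over $R$, and a surjection $Z_R\to E_{a^{-1}}$.
They define morphisms of degree $a$ with source $E$ and with target $E$
respectively. These are a universal monomorphism and a universal epimorphism,
because a morphism is determined by any one of its fibres.

(3) Put $P=\Hom_R(E_a,E'_e\otimes R)$. The invariants of $P\otimes_RR'$ form
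the kernel of the base change of a fixed linear map $P\to P\otimes U$, where
$U\subset\cO(H)$ is finite dimensional. The cokernel of the transposed map is
$a^*\mathcal M$.
\end{proof}

\begin{ej}
Neither (T2) nor (T3) follows from the other axioms. Let $k$ have
characteristic $3$, and take $H=\mathbb Z/3$, $Q=\mathbb Z/2$ and
$G=H\times Q$. In the nontrivial degree of $\Rep(q)$, keep only the $H$--linear
maps that factor through a trivial module. Then (T2) holds and (T3) fails. Keep
instead those that factor through the sum of a trivial and a projective module.
Then (T3) holds, but (T2) fails for a projective presentation of the
indecomposable module of dimension $2$.
\end{ej}

\section{Recovering an extension from its graded representations}

In this section $\C$ is a graded Tannakian category, and $\cH$ is the gerbe of
$\C_e$.

\subsection{The twists of an object}

Let $X$ be an object and $b\in Q(R)$. By (T2), the functor
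$\Hom_{b^{-1}}(-,X)$ is left exact on $\C_e$. It is therefore represented by an
ind-object, on which $R$ acts. Thus there is a quasi-coherent sheaf $X(b)$ on
$\cH_R$, the \emph{twist} of $X$, such that
\begin{equation}\label{eq:twist}
\Hom_{b^{-1}}(Z,X)=\Hom\bigl(Z_R,X(b)\bigr)\qquad(Z\in\C_e).
\end{equation}
Composition with $f\in\Hom_a(X,Y)$ defines $f_b:X(ba)\to Y(b)$, and
$(f'f)_b=f'_bf_{ba'}$ if $f'$ has degree $a'$. By (T1) we have $X(e)=X_R$. The
bijection \eqref{eq:twist} is then $g\mapsto g_b$, and we identify a morphism
$\psi$ of degree $e$ with $\psi_e$.

Writing $X(b)$ and $X'(b)$ as filtered unions of objects of $\C_e$, we obtain a
unique morphism
\[
\mu:X(b)\otimes_RX'(b)\to(X\otimes X')(b)
\]
such that $\mu\circ(g_b\otimes g'_b)=(g\otimes g')_b$ for all $g,g'$ of degree
$b^{-1}$. It is $R$--balanced because $\otimes$ is bilinear. By uniqueness and
Definition \ref{def:graded}, it is associative and symmetric, it has the unit
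$(u_{b^{-1}})_b:\I_R\to\I(b)$, and
\begin{equation}\label{eq:mu}
\mu\circ(f_b\otimes f'_b)=(f\otimes f')_b\circ\mu
\end{equation}
for $f,f'$ of the same degree. The unit is invertible, with inverse $(u_b)_e$.
For $b=e$, the map $\mu$ is the identity. Finally, there are base change maps
$X(b)\otimes_RR'\to X(b_{R'})$, compatible with all of the above.

\begin{lem}\label{lem:twist}
(1) If $f_b=0$ for some $b\in Q(R)$, then $f=0$.

\noindent(2) If $f$ is a universal monomorphism, then every $f_b$ is injective.

\noindent(3) If $R$ is a field, then $\mu$ is injective.
\end{lem}

\begin{proof}
Let $f:X\to Y$ have degree $a$. If $g:Z\to X$ has degree $(ba)^{-1}$, then by
\eqref{eq:twist} we have $fg=0$ if and only if $f_bg_{ba}=0$. Taking for $g$ a
universal epimorphism gives (1). We also get (2), since the kernel of $f_b$ is
the union of the images of the $g_{ba}$ that it contains.

For (3), choose universal monomorphisms $h:X\to W$ and $h':X'\to W'$ of degree
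$b$. By (2) and Remark \ref{rem:tann}(1), the map
$h_e\otimes h'_e=(h\otimes h')_e\circ\mu$ is injective.
\end{proof}

\begin{prop}\label{prop:twist}
For each $a\in Q(R)$, the sheaf $X(a)$ is a vector bundle of the same rank as
$X$, and its formation commutes with base change. The functor $X\mapsto X(a)$
is an exact tensor functor on $\C_e$.
\end{prop}

\begin{proof}
Let $\Alt_m=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$, acting on $m$-th
tensor powers. For a map $\varphi$ of free modules, the matrix entries of
$\Alt_m\circ\varphi^{\otimes m}$ are, up to sign, the $m\times m$ minors of
$\varphi$ and zero. This holds in every characteristic.

Let $X$ have rank $n$; we may assume $n>0$. Choose a universal monomorphism
$f:X\to Y$ of degree $a$ and a universal epimorphism $g:Z\to X$ of degree
$a^{-1}$. Then $\varphi=fg$ has degree $e$, and factors as
\[
\varphi:Z_R\xrightarrow{\ g_a\ }X(a)\xrightarrow{\ f_e\ }Y_R.
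\]

\emph{Step 1: the minors of $\varphi$ of size $n+1$ vanish.} Indeed,
\[
\Alt_{n+1}\circ\varphi^{\otimes(n+1)}
=f^{\otimes(n+1)}\circ\Alt_{n+1}\circ g^{\otimes(n+1)},
\]
and $\Alt_{n+1}$ is zero on $X^{\otimes(n+1)}$.

\emph{Step 2: $\varphi$ has rank at least $n$ at each field-valued point.}
Since $f$ and $g$ are universal, we may assume $R=K$. Consider the twist
\[
\varphi_{a^{-1}}:Z(a^{-1})\xrightarrow{\ g_e\ }X_K
\xrightarrow{\ f_{a^{-1}}\ }Y(a^{-1}).
\]
The second arrow is injective by Lemma \ref{lem:twist}(2). The first is
surjective. To see this, embed its cokernel in some $W_K$ (Remark
\ref{rem:tann}), and let $\psi:X_K\to W_K$ be the resulting map. Then
$(\psi g)_e=0$, so $\psi g=0$ by Lemma \ref{lem:twist}(1), and so $\psi=0$.

Since $\Alt_n$ is nonzero on $X_K^{\otimes n}$, it follows that
$\Alt_n\circ(\varphi_{a^{-1}})^{\otimes n}\neq0$. By \eqref{eq:mu} and the
injectivity of $\mu$, we get $(\Alt_n\circ\varphi^{\otimes n})_{a^{-1}}\neq0$.
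Hence $\Alt_n\circ\varphi^{\otimes n}\neq0$. The rank of $\varphi$ is constant
on $\cH_K$, so it is at least $n$.

\emph{Step 3: $X(a)$ is the image of $\varphi$.} By Steps 1 and 2, the image of
$\varphi$ is a subbundle of $Y_R$ of rank $n$, whose formation commutes with
base change. By Remark \ref{rem:tann}(2), it is the kernel of some
$\psi:Y_R\to W_R$. From $\psi fg=0$ we get $\psi f=0$, and hence $\psi f_e=0$.
So the injective map $f_e$ identifies $X(a)$ with the image of $\varphi$. The
same holds over every $R'$, which proves the first assertion.

\emph{Step 4.} Now $\mu$ is a map between vector bundles of the same rank. It
is injective, hence bijective, after base change to any field. So it is an
isomorphism. The rank of a morphism $h$ of $\C_e$ is the largest $m$ with
$\Alt_m\circ h^{\otimes m}\neq0$. By Lemma \ref{lem:twist}(1), $h_a$ has this
same rank at every field-valued point. Thus a short exact sequence of $\C_e$ is
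sent to a complex of vector bundles that is exact on all fibres, and is
therefore exact.
\end{proof}

\subsection{Extension of fibre functors}

\begin{defn}
A \emph{$Q$--fibre functor} $\omega$ of $\C$ over $R$ assigns to each $R\to R'$
and $b\in Q(R')$ an exact tensor functor $\omega_b$ from $\C_e$ to finitely
generated projective $R'$--modules, with transitive base change isomorphisms.
It also assigns to each $f\in\Hom_a(X,Y)$, with $a\in Q(R')$, linear maps
$\omega_b(f):\omega_{ba}(X)\to\omega_b(Y)$. These extend $\omega_b$, are
$R'$--linear in $f$, and respect base change, composition, tensor products and
the $u_a$.

An \emph{isomorphism} $\omega\to\omega'$ is a family of tensor isomorphisms
$\omega_b\to\omega'_b$, compatible with base change and with all morphisms of
$\C$. We obtain a groupoid $\Fib_Q(\C)(R)$. The group $Q(R)$ acts on it on the
right by $(\omega\cdot a)_b=\omega_{ab}$.
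\end{defn}

For $R=k$, a $Q$--fibre functor is just a graded tensor functor $\C\to\VBG(Q)$
that is exact on $\C_e$.

\begin{prop}\label{prop:fibre}
The functor $\omega\mapsto\omega_e$ is an equivalence $\Fib_Q(\C)(R)\to\cH(R)$.
If $\omega_e$ corresponds to the point $x\in\cH(R)$, there are isomorphisms
$\theta_b:x^*X(b)\to\omega_b(X)$, natural in $\omega$, characterized by
\begin{equation}\label{eq:theta}
\theta_b\circ x^*(g_b)=\omega_b(g)\qquad
\text{for all }g\in\Hom_{b^{-1}}(Z,X).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:twist}, each $x\in\cH(R)$ defines a $Q$--fibre functor
$\omega^x$, with $\omega^x_b(X)=x^*X(b)$ and $\omega^x_e=x^*$. It suffices to
construct a natural isomorphism $\theta:\omega^x\to\omega$ when $\omega_e=x^*$.

Let $b\in Q(R')$. By Remark \ref{rem:tann}(2), applied twice, there is a
presentation
\[
Z'_{R'}\xrightarrow{\ j\ }Z_{R'}\xrightarrow{\ g_b\ }X(b)\to0.
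\]
Then $gj=0$ in $\C$, and $\omega_e(j)=x^*j$ by (T1). So $\omega_b(g)$ factors
uniquely through $x^*(g_b)$, and this defines $\theta_b$. If $g':Z''\to X$ also
has degree $b^{-1}$, then $(g,g'):Z\oplus Z''\to X$ defines the same
$\theta_b$, because $g_b$ is surjective. Hence \eqref{eq:theta} holds for all
$g$.

The remaining compatibilities can be tested after composition with surjections
$x^*(g_b)$. If $f$ has degree $a$ and $g$ has degree $(ba)^{-1}$, then
\[
\theta_b\,x^*(f_b)\,x^*(g_{ba})=\omega_b(fg)
=\omega_b(f)\,\theta_{ba}\,x^*(g_{ba}).
\]
So $\theta$ commutes with all morphisms. In the same way, the identities
$\omega_b(g\otimes g')=\omega_b(g)\otimes\omega_b(g')$ and
$\omega_b(u_{b^{-1}})=\id$ show that $\theta_b$ is a tensor transformation.
Formula \eqref{eq:theta} also shows that $\theta$ commutes with base change and
with isomorphisms $\omega\to\omega'$. Finally, a tensor transformation between
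tensor functors on a rigid category is invertible \cite[Prop.~1.13]{DM}.
\end{proof}

\subsection{Reconstruction}

\begin{defn}
Let $\omega$ be a $Q$--fibre functor over $k$. We define
$\Aut^\otimes(\omega)(R)$ as the set of pairs $(a,\lambda)$, where $a\in Q(R)$
and $\lambda:\omega_R\to\omega_R\cdot a$ is an isomorphism. Thus $\lambda$ is a
tensor automorphism of the bundles $\omega(X)$ that covers the left translation
by $a$ and commutes with all graded morphisms. Composition makes
$\Aut^\otimes(\omega)$ a group functor over $Q$.
\end{defn}

\begin{cor}\label{cor:aut}
The morphism $\Aut^\otimes(\omega)\to Q$ is an affine extension, with kernel
$\Aut^\otimes(\omega_e)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:fibre}, the fibre over $a\in Q(R)$ is the functor of
tensor isomorphisms $(\omega_e)_R\to\omega_a$. It is represented by a
faithfully flat $R$--algebra \cite[Thm.~3.2]{DM}.
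\end{proof}

\begin{thm}[Reconstruction Theorem]\label{thm:reconstruction}
For every affine extension $q:G\to Q$, the natural map
$G\to\Aut^\otimes(\wgr)$ is an isomorphism of affine extensions of $Q$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rep} and Corollary \ref{cor:aut}, this is a morphism of
affine extensions. On kernels it is the isomorphism of the affine case. On each
fibre it is therefore a morphism of $H_R$--torsors, hence an isomorphism.
\end{proof}

\section{Recognition and duality}

\subsection{The Recognition Theorem}

\begin{thm}[Recognition Theorem]\label{thm:recognition}
A $Q$--graded tensor category $\C$ is equivalent to $\Rep(q)$, for some affine
extension $q$ of $Q$, if and only if $\C$ is graded Tannakian and $\C_e$ is
neutral.

In that case, each fibre functor $\omega_e:\C_e\to\operatorname{Vect}_k$
extends to a $Q$--fibre functor $\omega:\C\to\VBG(Q)$, uniquely up to a unique
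isomorphism. Moreover $\omega$ lifts to an equivalence $\C\to\Rep(q)$, where
$q$ is the extension $\Aut^\otimes(\omega)\to Q$.
\end{thm}

\begin{proof}
Necessity is Lemma \ref{lem:rep}. Conversely, Proposition \ref{prop:fibre}
gives $\omega$, and Corollary \ref{cor:aut} gives $q:G\to Q$, with kernel
$H=\Aut^\otimes(\omega_e)$. By definition $G$ acts on each $\omega(X)$,
compatibly with morphisms and tensor products. So $\omega$ lifts to a graded
tensor functor $F:\C\to\Rep(q)$. By Lemma \ref{lem:rep}(1) and the affine case,
$F$ is an equivalence in degree $e$.

Identify $\cH$ with $BH$, and let $a\in Q(R)$. The isomorphism
$\theta_{a^{-1}}:Y(a^{-1})\to\omega_{a^{-1}}(Y)$ is $H_R$--linear, because it
is natural in $\omega$. By \eqref{eq:twist} and \eqref{eq:fibre}, we have
bijections
\[
\Hom_a(X,Y)=\Hom_{H_R}\bigl(X_R,Y(a^{-1})\bigr)
\cong\Hom_{H_R}\bigl(\omega_e(X)_R,\omega_{a^{-1}}(Y)\bigr)
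\cong\Hom_a(FX,FY).
\]
By \eqref{eq:theta}, their composite is the map induced by $F$.
\end{proof}

\subsection{The anti-equivalence}

We now let $Q$ vary. Affine extensions form a category whose morphisms are the
commutative squares. For $\pi:Q'\to Q$, let $\pi^*\C$ be the $Q'$--graded
category whose morphisms of degree $a$ are those of $\C$ of degree $\pi(a)$.

\begin{defn}
A \emph{Tannakian triple} $(Q,\C,\omega_e)$ consists of a group functor, a
$Q$--graded Tannakian category, and a fibre functor of $\C_e$ over $k$. A
\emph{morphism} $(Q,\C,\omega_e)\to(Q',\C',\omega'_e)$ consists of a
homomorphism $\pi:Q'\to Q$ and an isomorphism class of pairs $(F,\iota)$. Here
$F:\pi^*\C\to\C'$ is a graded tensor functor, and
$\iota:\omega'_eF\cong\omega_e$ is a tensor isomorphism.
\end{defn}

\begin{thm}\label{thm:duality}
The functor $q\mapsto(Q,\Rep(q),E\mapsto E_e)$ is an anti-equivalence from
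affine extensions to Tannakian triples.
\end{thm}

\begin{proof}
It is essentially surjective by Theorem \ref{thm:recognition}. Let
$(\pi,F,\iota)$ be a morphism from the triple of $q:G\to Q$ to that of
$q':G'\to Q'$. By Lemma \ref{lem:rep}(1), $\pi^*\Rep(q)$ is the category of
representations of $G\times_QQ'\to Q'$. So we may assume $\pi=\id$.

The functor $F$ is exact in degree $e$, because $\omega'_eF$ is. Thus $\wgr'F$
is a $Q$--fibre functor, and by Proposition \ref{prop:fibre} the isomorphism
$\iota$ extends uniquely to $\tilde\iota:\wgr'F\cong\wgr$. We obtain a morphism
over $Q$,
\[
\phi:G'\to\Aut^\otimes(\wgr'F)\cong\Aut^\otimes(\wgr)=G.
\]
By construction $\tilde\iota$ is an isomorphism $(F,\iota)\cong(\phi^*,\id)$.
If also $(F,\iota)\cong(\psi^*,\id)$, this isomorphism extends $\iota$. It then
equals $\tilde\iota$, which forces $\psi=\phi$.
\end{proof}

\begin{defn}
A Tannakian triple is \emph{minimal} if the following holds. Let
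$\mathcal D\subset\C$ be a full subcategory that is stable under sums, tensor
products, duals and subquotients in $\C_e$, and that itself satisfies (T3). If
the Tannaka group of $\mathcal D_e$ is profinite, then it is trivial.
\end{defn}

\begin{thm}[Duality for all group schemes]\label{thm:all}
The functor $G\mapsto\Rep(G\to G/G_{\aff})$ is an anti-equivalence from the
category of all $k$--group schemes to the category of minimal Tannakian triples
whose degree group is a group scheme of proper type.
\end{thm}

\begin{proof}
The functor is well defined and fully faithful by Theorems \ref{thm:chevalley}
and \ref{thm:duality}. Let $q:G\to Q$ be an affine extension with kernel $H$,
where $Q$ is of proper type. Then $G_{\aff}\subset H$. We must show that
equality holds if and only if $\Rep(q)$ is minimal.

The group $H/G_{\aff}$ is profinite by Theorem \ref{thm:chevalley}. It is the
Tannaka group of the subcategory $\mathcal D=\Rep(G/G_{\aff}\to Q)$. So
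minimality implies $H=G_{\aff}$.

Conversely, suppose $H=G_{\aff}$, and let $\mathcal D$ be as in the definition,
with profinite Tannaka group $H'$. By Theorem \ref{thm:duality}, the inclusion
of $\mathcal D$ comes from a morphism $G\to G'$ of affine extensions of $Q$.
The induced map $H\to H'$ is faithfully flat \cite[Prop.~2.21]{DM}. The
morphism $G'\to Q$ is an $H'$--torsor, hence integral, so $G'$ is of proper
type. Therefore $G\to G'$ kills $G_{\aff}=H$, and $H'$ is trivial.
\end{proof}

\subsection{The non-neutral case}

Let $\mathcal X$ be an affine gerbe, given as a presheaf of groupoids, with a
strict right action of $Q$. Define $\VBG(\mathcal X)$ as we defined $\VBG(Q)$:
the objects are the vector bundles on $\mathcal X$, and a morphism of degree
$a$ is a family $E_{xa}\to E'_x$ that is natural in $x\in\mathcal X(R')$.

\begin{thm}\label{thm:gerbes}
(1) The category $\VBG(\mathcal X)$ is graded Tannakian, and there is a
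$Q$--equivariant equivalence $\mathcal X\to\Fib_Q(\VBG(\mathcal X))$.

\noindent(2) If $\C$ is any $Q$--graded Tannakian category, then $\Fib_Q(\C)$
is an affine gerbe, and $\C\cong\VBG(\Fib_Q(\C))$.
\end{thm}

\begin{proof}
(1) Let $r_a$ denote the action of $a$ on $\mathcal X_R$. Then
\[
\Hom_a(E,E')=\Hom(r_a^*E_R,E'_R)=\Hom(E_R,r_{a^{-1}}^*E'_R).
\]
Conditions (T1)--(T3) follow from this and Remark \ref{rem:tann}, exactly as in
Lemma \ref{lem:rep}(2). Send $x$ to the $Q$--fibre functor
$\omega_b(E)=E_{xb}$. This map is equivariant. Its composite with the
equivalence of Proposition \ref{prop:fibre} is the equivalence recalled in
Remark \ref{rem:tann}.

(2) By Proposition \ref{prop:fibre}, $\Fib_Q(\C)\cong\cH$. Send $X$ to the
bundle $\omega\mapsto\omega_e(X)$, and $f$ to the family $\omega_e(f)$. This
graded tensor functor is an equivalence in degree $e$. The pull-back by
$r_{a^{-1}}$ of the bundle attached to $Y$ is
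$\omega\mapsto\omega_{a^{-1}}(Y)$, which $\theta$ identifies with $Y(a^{-1})$.
So the functor is bijective on $\Hom_a(X,Y)$, by \eqref{eq:twist} and
\eqref{eq:theta}.
\end{proof}

\section{Hom-objects as vector bundles}

In this section $Q$ is a group scheme. We determine how far the hom-objects
remain vector bundles, as they are in \cite{RAF}, and we simplify the
Recognition Theorem in that situation.

\subsection{A criterion for local freeness}

\begin{rem}\label{rem:jump}
Let $q:G\to Q$ have kernel $H$, and let $\lambda:H\to\mathbb G_a$ be a
homomorphism. Let $E$ correspond to the $H$--module $k^2$ on which $h$ acts as
$1+\lambda(h)N$, where
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For
$g\in G(R)$, put $\lambda^g(h)=\lambda(g^{-1}hg)$. By \eqref{eq:fibre},
\[
\Hom_{q(g)}(E,E)\cong
\{\varphi\in M_2(R):\varphi N\otimes\lambda^g=N\varphi\otimes\lambda\}.
\]
Suppose that some linear form on $\cO(H)$ takes the value $1$ on both $\lambda$
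and $\lambda^g$. Then $\varphi$ commutes with $N$, so $\varphi=s+tN$, and the
condition becomes $s(\lambda^g-\lambda)=0$. Thus the sheaf $\mathcal M$ of
Lemma \ref{lem:rep}(3) pulls back to $R\oplus R/I$, where $I$ is the ideal of
the locus $\lambda^g=\lambda$. If the hom-object is a vector bundle, this locus
is an open and closed subscheme of $\Spec R$.
\end{rem}

\begin{thm}\label{thm:flat}
The hom-objects of $\Rep(q)$ are vector bundles for every affine extension $q$
of $Q$ if and only if $Q^0$ is anti-affine.
\end{thm}

\begin{proof}
Assume that $Q^0$ is anti-affine. Local freeness near a point $c$ can be
checked after a field extension, so let $c\in Q(k)$. The bundle
$E^c:b\mapsto E_{bc}$ is a representation, and
$\Hom_{ac}(E,E')=\Hom_a(E^c,E')$. So it suffices to work near $e$. By Lemma
\ref{lem:open}, we may assume that $Q$ and $G$ are quasi-compact.

Write $G=\lim G_i$, and let $H_i\subset G_i$ be the image of $H$. For large
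$i$, both $E_e$ and $E'_e$ are $H_i$--modules. By \eqref{eq:fibre}, the
hom-object is then pulled back from one for $G_i\to Q_i=G_i/H_i$. The group
$Q_i^0$ is a quotient of $Q^0$, so it is anti-affine. We may therefore assume
$G$ algebraic.

We conclude as in the Rosenlicht decomposition (compare \cite[\S3.2]{RAF}). The
group $Q^0/q(G_{\ant})$ is affine and anti-affine, so $G_{\ant}\to Q^0$ is
faithfully flat. The conjugation $G_{\ant}\times H\to H$ is the trivial action,
because $H$ is affine and $\cO(G_{\ant}\times H)=\cO(H)$. So for
$g\in G_{\ant}(R)$ the map $g:E_e\otimes R\to E_{q(g)}$ is $H_R$--linear. Hence
the hom-object pulls back to a trivial vector bundle on $G_{\ant}$, and is a
vector bundle over the open subgroup $Q^0$.

Conversely, assume $\cO(Q^0)\neq k$. Let $U$ be the space of regular functions
on $Q$ with quasi-compact support. By the first assertion of Lemma
\ref{lem:quotient}, $U\otimes R$ is the analogous space for $Q_R$. So $Q$ acts
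linearly on $U$ by translations. Write $Q^1=\lim Q_i$, so that
$Q^0=\lim Q_i^0$. A nonconstant function on $Q^0$ comes from some $Q_i^0$.
Extending it by zero gives an element $u\in U$ that is not fixed by $Q^0$.

Let $H=\Spec\Sym(U\oplus k)$ be the additive group dual to $U\oplus k$. Take
$G=H\rtimes Q$ and $\lambda=(u,1)$. If the hom-objects were vector bundles,
then by Remark \ref{rem:jump} the stabilizer of $u$ would be open and closed in
$Q$. It would contain $Q^0$, a contradiction.
\end{proof}

In characteristic zero, the neutral component of a group scheme of proper type
is a limit of abelian varieties, hence anti-affine. So all the categories of
Theorem \ref{thm:all} then have vector bundles as hom-objects. In
characteristic $p$ this can fail for \emph{every} degree group of proper type.

\begin{ej}\label{ej:charp}
Let $k$ be algebraically closed of characteristic $p$, and let $A$ be an
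ordinary elliptic curve, so that $\bigcup_n\mu_{p^n}\subset A$. Let $D$ be the
connected diagonalizable group with character group
$\Lambda=\mathbb Q_p/\mathbb Z_p$. Each $\gamma\in\Lambda$ defines a morphism
$\gamma:D\to A$. Fix $\chi\in\Lambda$ of order $p$, and let $D$ act on
$\mathbb G_a^2$ by $d(x,y)=(x,\chi(d)y)$. Viewing $\Lambda$ as a constant
group, put
\[
G=\bigl(A\times(\mathbb G_a^2\rtimes D)\bigr)\rtimes\Lambda,\qquad
\gamma\cdot(z,v,d)=(z+\gamma(d),v,d).
\]
Let $G\to Q$ be an affine extension with kernel $H$ and with $Q$ of proper
type. Then $H\supset\mathbb G_a^2$. Let $D'$ be the image of $H$ in $D$. Taking
commutators with $\Lambda$ shows that the finite group $H\cap A$ contains
$\gamma(D')$ for all $\gamma$. So the character group of $D'$ is a quotient of
$\Lambda$ of finite exponent, and is therefore zero.

Thus $H\subset A\times\mathbb G_a^2\times\Lambda$, and $\lambda=x+y$ is a
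homomorphism on $H$. The locus of $d\in D$ with $\lambda^d=\lambda$ is
$\operatorname{Ker}\chi$, which is not an open subscheme of $D$. By Remark
\ref{rem:jump}, some hom-object is not a vector bundle.
\end{ej}

\subsection{Recognition of quasi-compact group schemes}

We say that an object $X$ \emph{splits at} $a\in Q(R)$ if $\id_X=gf$ for some
$f:X\to Y$ of degree $a$ and some $g:Y\to X$ of degree $a^{-1}$. This is the
analogue of Dade's condition for strongly graded rings \cite{Da}.

\begin{prop}\label{prop:split}
Let $Q$ be an algebraic group. Let $\C$ be a $Q$--graded tensor category whose
hom-objects are vector bundles, with $\C_e$ Tannakian. Assume that every object
splits at some field-valued point of each non-neutral component of $Q$. Then
$\C$ is graded Tannakian.
\end{prop}

\begin{proof}
Condition (T1) is clear. We show that each $X$ splits at every $a\in Q(R)$.
Since $\C_e$ has direct sums, $X$ splits at $a$ exactly when $\id_X$ lies in
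the submodule of $\End_{\C_e}(X)\otimes R$ spanned by the composites $gf$. This
can be tested after a faithfully flat extension of $R$.

If $X$ splits at a point of $Q$, then $f$ and $g$ lift to a neighbourhood of
that point, and $gf$ is invertible on a smaller one. So the points at which $X$
splits form an open set $U_X$, and $X$ splits at every $a$ that factors through
$U_X$. At $e$ we may start from $f=g=\id_X$, so $X$ splits with $Y=X$ on a
neighbourhood of $e$. Each geometric point of $Q^0$ is a product of two points
of that neighbourhood. Composing splittings, we see that $U_X$ is stable under
$Q^0$. It is therefore a union of components, and $U_X=Q$ by hypothesis.

The splittings at $a$ and $a^{-1}$ give (T3). A splitting of $Y$ at $a^{-1}$,
through an object $W$, exhibits $\Hom_a(-,Y)$ as a direct summand of
$\Hom_{\C_e}(-,W)\otimes R$. This gives (T2).
\end{proof}

By Proposition \ref{prop:qc}, the next statement covers every quasi-compact
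group scheme.

\begin{cor}\label{cor:qc}
Let $Q$ be a smooth proper algebraic group. A $Q$--graded tensor category $\C$
is the category of representations of an affine extension of $Q$ if and only
if:

\noindent(1) $\C_e$ is neutral Tannakian;

\noindent(2) the hom-objects are vector bundles;

\noindent(3) every object splits at some field-valued point of each non-neutral
component of $Q$.

If $Q$ is an abelian variety, condition (3) is empty.
\end{cor}

\begin{proof}
Sufficiency follows from Proposition \ref{prop:split} and Theorem
\ref{thm:recognition}. The category $\Rep(q)$ satisfies (1) and (2) by Lemma
\ref{lem:rep} and Theorem \ref{thm:flat}. Each component of $Q$ has a point $a$
over a finite separable extension $K$. The $H_K$--module $E_a$ is a direct
summand of $W\otimes K$, where $W$ is $E_a$ viewed as an $H$--module over $k$.
By \eqref{eq:fibre}, $E$ splits at $a$.
\end{proof}

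\begin{rem}\label{rem:compare}
We explain how \cite[Thm.~5.1]{RAF} follows, with its functors assumed only
faithful rather than fully faithful. There $\C_e$ is neutral Tannakian, and
$\C$ comes with a functor to the homogeneous bundles on $A$ that is a tensor
functor in trivial degree. Each hom-object of $\C$ is a homogeneous subbundle
of the corresponding hom-object of $\VBG(A)$.

Let $G_A\to A$ be the universal affine extension. By \cite[Thm.~2.9]{Br3},
homogeneous bundles are uniquely $G_A$--linearized, and all morphisms between
them are equivariant. So the above subbundles are stable under composition with
$G_A$. Locally for the flat topology, their points are thus the composites
$g\circ f$, with $g\in G_A$ and $f$ of trivial degree. Hence they are stable
under tensor products and contain the $u_a$. So $\C$ is a graded tensor
category, and the given functor is an $A$--fibre functor. Proposition
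\ref{prop:split} and Theorem \ref{thm:recognition} now apply. Corollary
\ref{cor:qc} shows that, for a graded tensor category, neither the functor to
homogeneous bundles nor the homogeneity of the hom-objects needs to be assumed.
\end{rem}

\end{document}
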